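# Instability of Discrete Dark Solitons at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral stability of both fundamental dark solitons of the infinite discrete nonlinear Schrödinger lattice for every coupling $C$. The inter-site soliton always has exactly one pair of real eigenvalues. The on-site soliton has a single threshold, $0.075\le C_{\rm cr}<0.0778$: it is stable for $C\le C_{\rm cr}$ and has exactly one complex quartet for every $C>C_{\rm cr}$. The quartet is born in a collision of two localized modes outside the phonon band. The proofs use no numerical computation.

---

A lattice destroys the translational symmetry of a solitary wave, and the fate of the translational mode then decides whether the wave is stable. For dark solitons this question is delicate for two reasons. The pinning by the lattice is exponentially weak at large coupling, and the phonon band of the background extends down to zero frequency.

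Johansson and Kivshar [1] found numerically that the on-site dark soliton of the discrete nonlinear Schrödinger (DNLS) equation acquires an oscillatory instability at $C\approx0.07647$. Their data indicated that it persists for all larger $C$, and that the inter-site soliton is unstable for all $C$. Later analysis has addressed the two ends of the coupling range. Pelinovsky and Kevrekidis [2] proved on-site stability and inter-site instability for sufficiently small $C$. For $C\to\infty$, formal exponential asymptotics of the eigenvalues were developed by Adriano *et al.* [3] and by Lustri, Kevrekidis and Pelinovsky [4], who obtained the on-site quartet. Multiprecision computations resolve this quartet up to $C\approx1.2$ [5]. To our knowledge, *the oscillatory instability has not been proved for any value of $C$*, and stable windows at intermediate coupling have not been excluded.

In this Letter we settle the problem for all $C$. First, we find a positivity property of the soliton in Fourier space, which fixes the sign of the pinning however weak it is. Second, we exclude eigenvalues embedded in the phonon band, and deduce that stability is lost once and never regained. We also answer a question left open in [1]: the second mode in the collision is localized on the infinite lattice.

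We consider the DNLS equation
$$i\dot\psi_n+C(\psi_{n+1}+\psi_{n-1})+|\psi_n|^2\psi_n=0,\qquad C>0 .$$
The substitution $\psi_n=(-1)^ne^{i(1-2C)t}U_n$ gives $i\dot U=C\Delta U+(1-|U|^2)U$. Here and below,
$$(\nabla f)_n=f_{n+1/2}-f_{n-1/2},\qquad (Mf)_n=\tfrac12(f_{n+1/2}+f_{n-1/2}),\qquad \Delta=\nabla^2 .$$
We now label the sites by $\Gamma=\mathbb Z$ for the on-site soliton (A-mode) and by $\Gamma=\mathbb Z+\frac12$ for the inter-site soliton (B-mode). Each mode is an odd solution of
$$C\Delta\phi+q\phi=0,\qquad q=1-\phi^2, \tag{1}$$
with $\phi_n>0$ for $n>0$ and $\phi_n\to1$ as $n\to\infty$. We write $d=\nabla\phi$.

Linearization with $U=\phi+u+iv$ gives $\dot u=-L_-v$, $\dot v=L_+u$, where
$$L_-=-C\Delta-q,\qquad L_+=-C\Delta+2-3q$$
act on $\ell^2(\Gamma)$. Perturbations proportional to $e^{\lambda t}$ correspond to eigenvalues $z=-\lambda^2$ of $T=L_-L_+$. The essential spectrum of $T$ is the phonon band $[0,z_b]$, with $z_b=4C(2+4C)$. The remaining spectrum consists of isolated eigenvalues. A mode is called stable if the spectrum of $T$ lies in $[0,\infty)$. We shall prove the following.

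**(I)** *For every $C>0$, the B-mode has exactly one pair of eigenvalues $\pm\lambda$ off the imaginary axis. They are real and simple.*

**(II)** *There is a number $C_{\rm cr}\in[0.075,\,0.0778)$ such that the A-mode is stable for $0<C\le C_{\rm cr}$. For every $C>C_{\rm cr}$, its spectrum off the imaginary axis is one simple quartet $\pm\lambda,\pm\bar\lambda$, with ${\rm Re}\,\lambda\ne0$ and ${\rm Im}\,\lambda\neq0$.*

**(III)** *The A-mode never has an eigenvalue in the phonon band, edges included. As $C$ increases to $C_{\rm cr}$, two isolated eigenvalues of $T$ merge at a point $z_c>z_b$.*

We begin with elementary properties of the modes (for a variational existence proof, see [6]). On odd sequences with values in $[-1,1]$, the map
$$\phi\mapsto\phi+(C\Delta\phi+\phi-\phi^3)/(3C+2)$$
preserves monotonicity in $n$, and it preserves the order of two sequences on $n>0$. The iterates of ${\rm sgn}\,n$ decrease on $n>0$. They stay above the subsolution $\varepsilon\sin(\pi n/l)$, cut off at $|n|=l$, where $l\in\Gamma$ is large and $\varepsilon$ is small. Their limit is a monotone mode, and (1) forces $q>0$.

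The mode is unique. Suppose two modes had $t=\sup_{n>0}\phi_n/\tilde\phi_n>1$. Where the supremum is attained, we would have $0\le C\Delta(t\tilde\phi-\phi)=(t-t^3)\tilde\phi^3<0$.

Let $\phi_*$ be the value of $\phi$ at the first positive site. Summing (1) gives, for $n\ge0$,
$$\phi_*\sum_{m>n}q_m\le\sum_{m>n}\phi_mq_m=Cd_{n+1/2}\le Cq_n. \tag{2}$$
Thus $d$ is positive and decreases away from the center. The tail sums of $q$ shrink at each step by a factor at most $C/(C+\phi_*)$.

Let $\mathcal H$ be the hyperplane $f_0=0$ for the A-mode, or $f_{1/2}+f_{-1/2}=0$ for the B-mode. Since $L_-\phi=0$, summation by parts gives, for $f\in\mathcal H$,
$$\langle f,L_-f\rangle=C\sum_{\phi_n\phi_{n+1}>0}\phi_n\phi_{n+1}\left|\frac{f_{n+1}}{\phi_{n+1}}-\frac{f_n}{\phi_n}\right|^2 .$$
As $L_+=L_-+2\phi^2$, we obtain
$$L_-\ge0,\qquad L_+\ge2\phi_*^2\qquad\text{on }\mathcal H. \tag{3}$$
All odd sequences lie in $\mathcal H$. The implicit function theorem and uniqueness therefore make $\phi-{\rm sgn}\,n\in\ell^2$ a smooth function of $C\ge0$, vanishing at $C=0$. By (2), $q$ and $d$ are also continuous in $C$ in the norm $\|f\|_*=\sum(1+n^2)|f_n|$.

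An attractive potential in one dimension always binds. Hence, by (3), $L_-$ has exactly one negative eigenvalue. It has no kernel, since a decaying solution would have zero Wronskian with $\phi$. Similarly, $L_+$ has a simple lowest eigenvalue $E<2$, with an even, positive, exponentially decaying eigenvector $\chi$. The central step is to show that, *for all $C>0$*,
$$E<0\ \text{ for the A-mode},\qquad E>0\ \text{ for the B-mode}. \tag{4}$$

For an even, exponentially decaying real sequence on either lattice, put $\hat f(k)=\sum f_n\cos kn$. Let $\mathcal K$ be the class of such sequences for which $\hat f$ is nonnegative and nonincreasing on $[0,\pi]$. By analyticity, a nonzero member has $\hat f>0$ on $[0,\pi)$. The class is preserved by $M$ and by $(2-C\Delta)^{-1}$, whose symbols are $\cos(k/2)$ and $r(k)=[2+4C\sin^2(k/2)]^{-1}$.

It is also closed under products of sequences on the same lattice. Indeed,
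$$\widehat{fg}(k)=\frac1{2\pi}\int_{-\pi}^{\pi}\hat f(\kappa)\hat g(k-\kappa)\,d\kappa. \tag{5}$$
A convolution of symmetric nonincreasing functions on a circle is again such a function. This is clear for indicators of centered arcs, and follows in general by superposition. On $\mathbb Z$ this proves the claim. On $\mathbb Z+\frac12$ we have $\hat f(2\pi-k)=-\hat f(k)$, so the transforms are symmetric nonincreasing on the circle of length $4\pi$. The integral in (5) is half the convolution on that circle. Hence $\widehat{fg}$ is nonincreasing, and it vanishes at $\pi$.

The soliton equation can be written with these operations and positive coefficients only. We use the identities
$$\Delta(\phi^2)=2\phi\Delta\phi+2M(d^2),\qquad \nabla(\phi^3)=d\,[3M(\phi^2)-d^2/2].$$
Together with (1), they give
$$(2-C\Delta)q=2q^2+2C\,M(d^2),\qquad (2-C\Delta)d=3d\,Mq+\tfrac12d^3. \tag{6}$$

We deduce by continuation that *$q,d\in\mathcal K$ for every $C$*. Call $f$ strict if, for some $\varepsilon>0$ and all $k\in[0,\pi]$,
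$$-\hat f'(k)\ge\varepsilon\sin k\ \text{ and }\ \hat f(\pi)>0\quad\text{on }\mathbb Z,$$
$$-\hat f'(k)\ge\varepsilon\sin(k/2)\quad\text{on }\mathbb Z+\tfrac12 .$$
Strict sequences belong to $\mathcal K$. Strictness is an open condition in $\|\cdot\|_*$, because $|\sin nk|$ is bounded by $|n|\sin k$ and $2|n|\sin(k/2)$ on the respective lattices.

For small $C$, Eqs. (1) and (2) give the following expansions in this norm, where $\delta_n$ is the unit vector at site $n$:
$$\text{A:}\quad q=\delta_0+C(\delta_1+\delta_{-1})+O(C^2),\qquad d=\delta_{1/2}+\delta_{-1/2}+O(C);$$
$$\text{B:}\quad q=2C(\delta_{1/2}+\delta_{-1/2})+O(C^2),\qquad d=(2-2C)\delta_0+C(\delta_1+\delta_{-1})+O(C^2).$$
All four sequences are strict for small $C>0$.

Now suppose $q,d\in\mathcal K$ at some $C$. By (5), nonzero $f,g\in\mathcal K$ satisfy $\widehat{fg}(\pi)>0$ on $\mathbb Z$, and $\widehat{fg}\,'(\pi)<0$ on $\mathbb Z+\frac12$. Each right-hand side of (6) therefore lies in $\mathcal K$ and has the corresponding property. Since $-r'(k)\ge\varepsilon\sin k$, multiplying its transform by $r$ shows that $q$ and $d$ are strict. The set of $C$ with $q,d\in\mathcal K$ is thus open, closed and nonempty, so it is all of $(0,\infty)$.

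The nonnegative operator $2+4C-L_+=4CM^2+3q$ now preserves $\mathcal K$. Its normalized powers applied to $q$ converge to $\chi$, so $\chi\in\mathcal K$. Being analytic and nonconstant, $\hat\chi$ and $\hat d$ decrease strictly on $[0,\pi]$.

To extract the sign of $E$, we interpolate between the sites. Let $X(x)$ and $D(x)$ be the functions on the real line whose Fourier transforms equal $\hat\chi$ and $\hat d$ on $[-\pi,\pi]$ and vanish elsewhere. Define
$$(\mathsf Sa)(x)=\frac1\pi\int_0^\pi a(\kappa)\sin\kappa x\,d\kappa,\qquad \rho(\kappa)=\frac{\hat d(\kappa)}{2\sin(\kappa/2)},$$
and put $\Phi=\mathsf S\rho$ and $Q=1-\Phi^2$. Since $\Phi$ is odd and $\nabla\Phi=D$, it agrees with $\phi$ on $\Gamma$. Because $\rho-2/\kappa$ is smooth, the functions $\Phi-{\rm sgn}\,x$, $\Phi'$, $Q$, $D$, $X$ and $X'$ are all $O(1/|x|)$.

For $Z=X$ or $D$, and for $a>0$ on $(0,\pi)$ with $a=O(1/\kappa)$, the transform of $Z\,\mathsf Sa$ is $-iI[Z,a]$, where
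$$I[Z,a](k)=\frac1{2\pi}\int_0^\pi a(\kappa)\big[\hat Z(k-\kappa)-\hat Z(k+\kappa)\big]d\kappa .$$
The monotonicity just proved gives $I[Z,a]>0$ for $0<k<2\pi$. Moreover,
$$\nabla Q=-2D\,M\Phi=-D\,\mathsf S[\hat d\cot(\kappa/2)].$$
Hence, almost everywhere on $(0,2\pi)$,
$$\hat Q(k)=\frac{I[D,\hat d\cot(\kappa/2)](k)}{2\sin(k/2)}>0 .$$
Consequently,
$$J\equiv\int_0^{2\pi}I[X,\rho](k)\,\hat Q(2\pi-k)\,dk>0 .$$

The residual $Y=-C\Delta\Phi-Q\Phi$ vanishes on $\Gamma$, and $Y'=L_+\Phi'$ there. Therefore the function
$$h(s)=\sum_{n\in\Gamma}(XY)(n+s)$$
has $h'(0)=E\langle\chi,\Phi'\rangle$. Both $XY$ and its derivative are $O(x^{-2})$, which justifies termwise differentiation and Poisson summation.

The transform of $XY$ is odd, continuous and supported in $[-4\pi,4\pi]$. Thus only the harmonics $\pm2\pi$ contribute to $h$. The term $X\Delta\Phi$ does not contribute to them, since its transform is continuous and supported in $[-2\pi,2\pi]$. The remaining term $-(X\Phi)Q$ has transform $iJ/2\pi$ at $2\pi$. It follows that
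$$h(s)=-(J/\pi)\sin2\pi(s+\sigma),$$
with $\sigma=0$ for the A-mode and $\sigma=\frac12$ for the B-mode. Evaluating $\langle\chi,\Phi'\rangle$ by Parseval's formula, we reach the exact identity
$$\frac E\pi\int_0^\pi k\rho(k)\hat\chi(k)\,dk=-2J\cos2\pi\sigma. \tag{7}$$
The integral on the left is positive, which proves (4).

For the B-mode, $L_+$ is therefore positive definite. Then $T$ is similar to the self-adjoint operator $L_+^{1/2}L_-L_+^{1/2}$, which, like $L_-$, has exactly one negative eigenvalue. *This proves* (I).

From now on we consider the A-mode. By (3) and (4), $L_+$ is invertible and has exactly one negative eigenvalue. The operator $T$ is self-adjoint for the indefinite form $\langle u,L_+u\rangle$. As in [2,7], we use Pontryagin's theorem [8]. For a bounded self-adjoint operator in a space with one negative square, it states that:

- there is an eigenvector on which the form is nonpositive;
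- the nonreal spectrum is either empty or one conjugate pair of simple eigenvalues.

We shall show that *$T$ has no real eigenvalue $z\le z_b$*. The tool is the even comparison sequence
$$p=q(1+\alpha|\phi|),\qquad \alpha=\begin{cases}0,&C\le1,\\ 1/(5C\phi_1),&C>1.\end{cases}$$
Its first property is
$$(L_+p)_n\ge0\qquad(n\ge1). \tag{8}$$

To prove it, write $d_\pm=d_{n\pm1/2}$ and $H_n=2Cd_+d_--q_n^2$. Equation (1) reads $C(d_--d_+)=\phi_nq_n$, and it yields
$$H_n-H_{n+1}=-d_+^2(q_n-q_{n+1}).$$
Summing, and using that $d$ decreases, we get $-d_+^2q_n\le H_n\le0$ for $n\ge0$. In particular, $2Cd_+^2\le q_n^2$. At $n=0$ the lower bound gives
$$\phi_1^2\ge1/(2C+1). \tag{9}$$
By (6),
$$L_+q=C(d_+^2+d_-^2)-q^2=H+\phi^2q^2/C\ge\frac{q^2(3\phi^2-1)}{2C}.$$
With (9), this proves (8) for $C\le1$. For $C>1$, we use instead $L_+q\ge H\ge-d_+^2$. Applying $\Delta$ to (1), and noting that $d_-\le\phi_n$ for $n\ge1$, we find
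$$L_+(\phi q)=C\big[3\phi(d_+^2+d_-^2)+d_+^3-d_-^3\big]\ge5C\phi_1d_+^2 .$$
These two bounds prove (8) for $C>1$.

Next, let $\theta$ be the even solution of $L_-\theta=0$ with $\theta_0=1$, so that $\theta_1=1-1/(2C)$. Its Wronskian with $\phi$ is
$$\theta_n\phi_{n+1}-\theta_{n+1}\phi_n=\phi_1. \tag{10}$$
Thus $\theta_n/\phi_n$ decreases, asymptotically linearly, for $n\geq 1$. There is an $n_*\ge0$ such that $\theta_n\ge0$ for $|n|\le n_*$ and $\theta_n<0$ otherwise. The differences $\tau_n=\theta_n-\theta_{n+1}$ tend to $\phi_1$ and obey $C(\tau_n-\tau_{n-1})=q_n\theta_n$. Hence $\sum_{\mathbb Z}\theta q=2C\phi_1>0$.

If $C>1$, then $n_*\ge1$. The largest $\tau_n$ with $n\ge0$ is $\tau_{n_*}$, and (10) gives $\tau_{n_*}\le1$. Summation by parts yields
$$\sum_{n\ge1}\theta_nq_n\phi_n=C\Big(\phi_1-\sum_{n\ge0}\tau_nd_{n+1/2}\Big)>-C .$$
Therefore $\sum\theta p>2C(\phi_1-\alpha)$, which is positive by (9). So $\sum\theta p>0$ for all $C$.

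Suppose now that $f$ is even and positive, and that $f/p$ is nonincreasing for $n\ge0$. With $t=f_{n_*}/p_{n_*}$ we have $\theta(f-tp)\ge0$ at every site, so $\sum\theta f>0$. The symmetric partial sums first increase from $f_0$ and then decrease to this limit. Consequently,
$$S_n[f]\equiv\sum_{|m|\le n}\theta_mf_m>0\qquad(0\le n\le\infty). \tag{11}$$

We can now exclude embedded eigenvalues by a sign argument, of a kind used for continuum bright solitons in [9]. Suppose $Tu=\omega^2u$, with $0<\omega\le\sqrt{z_b}$ and $0\ne u\in\ell^2$. We may take $u$ real and either even or odd. With $w=-L_+u/\omega$,
$$L_+u=-\omega w,\qquad L_-w=-\omega u. \tag{12}$$
As $n\to\infty$, this recurrence converges exponentially to
$$C\Delta\binom uw=\begin{pmatrix}2&\omega\\ \omega&0\end{pmatrix}\binom uw .$$
By the discrete Levinson theorem, it has a basis of solutions asymptotic to those of the limiting recurrence [10].

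The matrix eigenvalue $1-\sqrt{1+\omega^2}$ lies in $[-4C,0)$ and gives no decaying solution. The eigenvalue $1+\sqrt{1+\omega^2}$ gives exactly one, and its eigenvector has positive components. After a change of sign, we thus have $u_n,w_n>0$ for large $n$.

For $n\ge0$, summing (12) against $\phi$ and $p$ gives
$$C(w_n\phi_{n+1}-w_{n+1}\phi_n)=\omega\sum_{m>n}\phi_mu_m,$$
$$C(u_np_{n+1}-u_{n+1}p_n)=\sum_{m>n}\big[u_m(L_+p)_m+\omega p_mw_m\big]. \tag{13}$$
By (8) and downward induction, $u_n,w_n>0$ for all $n\ge0$, and $u/p$ is decreasing. Since $u_0>0$, the eigenvector is even, and (11) gives $\sum\theta u>0$. But $\omega\sum\theta u=-\sum\theta L_-w=0$, because $w$ decays exponentially and $L_-\theta=0$. This is a contradiction.

The value $z=0$ is excluded because $L_+$ and $L_-$ are injective. *Thus there is no eigenvalue in $[0,z_b]$.*

For the other real $z$ we use the operator
$$F(z)=zL_+^{-1}-L_- ,$$
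which has a kernel exactly when $z$ is an eigenvalue of $T$. Let a prime on a sequence denote its restriction to $n\ne0$. Let $G$ be the inverse of $L_+$ restricted to these sites, which is positive definite by (3).

Let $y$ be the even decaying solution of $(L_+y)_n=0$ for $n\neq0$, with $y_0=1$. It is positive, because the inverse of a positive definite Jacobi matrix with negative off-diagonal elements has positive entries. Identity (13), with $u=y$ and $\omega=0$, shows that $y/p$ is nonincreasing. Furthermore,
$$L_+y=-\gamma\delta_0,\qquad \gamma=1-2C+2Cy_1.$$
The form of $L_+$ splits over $y$ and $\mathcal H$. Hence (4) forces $\gamma>0$, and for real $w$,
$$\langle w,L_+^{-1}w\rangle=\langle w',Gw'\rangle-\langle y,w\rangle^2/\gamma. \tag{14}$$

We claim that $L_-\ge0$ on $y^\perp$. By variation of constants, a bounded even solution of $L_-W=-y$ is
$$W_n=\frac1{2C\phi_1}\Big(\phi_nS_n[y]+2\theta_n\sum_{m>n}\phi_my_m\Big),\qquad n\ge0 .$$
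It converges exponentially to a constant. By (11),
$$\sum_{\mathbb Z}Wy=\frac1{C\phi_1}\sum_{n\ge1}\phi_ny_n\big(S_n[y]+S_{n-1}[y]\big)>0 .$$
So the form $C\|\nabla f\|^2-\sum qf^2$ of $L_-$ is negative on $W$, and $W$ is orthogonal to $y^\perp$ for this form.

If the form were negative on some $w\in y^\perp$, it would be negative definite on the plane spanned by $w$ and $W$. This would remain true after a sufficiently slow cutoff of $W$. Since $L_-$ has only one negative eigenvalue, the claim follows.

For $z<0$, the claim and (14) make $F(z)$ strictly negative on nonzero vectors of $y^\perp$. On the other hand, $\langle\chi,F(z)\chi\rangle>0$, because $E<0$ and $L_-\le L_+$. A kernel vector would span with $\chi$ a plane on which $F(z)\ge0$. Every plane meets $y^\perp$, so this is impossible. *Thus $T$ has no negative eigenvalue.*

Let $\mathcal S$ be the set of couplings at which the A-mode is stable. We have shown that outside $\mathcal S$ there is exactly one quartet. Since isolated nonreal eigenvalues persist under perturbation, $\mathcal S$ is closed in $(0,\infty)$. For $C\in\mathcal S$, Pontryagin's theorem provides a real solution of (12) with
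$$z=\omega^2>z_b,\qquad\langle u,L_+u\rangle=\langle w,L_-w\rangle\le0. \tag{15}$$
It remains to identify $\mathcal S$.

If $-1\le L\le b$, then $L^2\le(b-1)L+b$. For $C\ge\frac14$, we apply this to $L_-$ with $b=4C$ and to $L_+$ with $b=2+4C$. Then (12) and (15) give
$$z\|u\|^2\le4C\|w\|^2,\qquad z\|w\|^2\le(2+4C)\|u\|^2.$$
Hence $z^2\le z_b$, which contradicts $z>z_b\ge3$. So stability requires $C<\frac14$, which we now assume.

Since $G\ge1/(2+4C)$, Eq. (14) gives, for $z\ge z_b$,
$$\langle w,F(z)w\rangle\ge\frac{z-z_b}{2+4C}\|w'\|^2+\mathcal B(w)-\frac z\gamma\langle y,w\rangle^2, \tag{16}$$
where
$$\mathcal B(w)=(1-4C)w_0^2+C\sum_n(w_n+w_{n+1})^2+\sum_{n\ne0}q_nw_n^2\ge0 .$$
For $z>z_b$, the operator $F(z)$ is thus positive definite on $y^\perp$. At the eigenvalue (15), it follows that $F(z)\ge0$, with zero as a simple isolated eigenvalue. Its eigenvector is not orthogonal to $y$, so it is even.

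Conversely, suppose $F(z)\ge0$ for some real $z$, and $F(\zeta)w=0$ with $\zeta$ nonreal. Then $\langle w,L_+^{-1}w\rangle=\langle w,L_-w\rangle=0$. Hence $F(z)w=0$ as well, and subtraction gives $w=0$. We have obtained the criterion
$$C\in\mathcal S\iff F(z)\ge0\ \text{ for some }z\ge z_b. \tag{17}$$

To apply it we need three bounds, in which $\beta=1-2C$:
$$q_1\le C,\qquad \frac C{2+2C}\le\frac{y_{n+1}}{y_n}\le\frac C{2-2C}\quad(n\ge0),\qquad|\partial_Cq_n|\le\frac2{2-3C}. \tag{18}$$
The first follows from $q_1=C(2-\phi_2/\phi_1)$. The second follows from $(2+2C-3q_n)y_n=C(y_{n-1}+y_{n+1})$ for $n\geq1$, since $y$ is decreasing. It implies $\beta<\gamma<1$. For the third, evaluate $L_+\partial_C\phi=-\phi q/C$ at a site where $|\partial_C\phi|$ is maximal.

Testing (17) on $\delta_0$ gives $z_b\le\beta\gamma<\beta^2+C^2$. This means $11C^2+12C<1$, so *stability requires $C<0.0778$*.

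Next let $C\le0.075$. We show that $F(z_b)\ge0$. By (16), only even $w$ need be considered. Put
$$\xi=w_0+\frac{2C}\beta w_1,\qquad e_n=w_n+w_{n+1},\qquad a_n=y_n-y_{n+1}+y_{n+2}-\cdots.$$
Then
$$\mathcal B(w)\ge\beta\xi^2+b_1w_1^2+2C\sum_{n\ge1}e_n^2,\qquad \langle y,w\rangle=\xi-b_2w_1+2\sum_{n\ge1}a_{n+1}e_n,$$
with $b_1=2C+2q_1-4C^2/\beta$ and $b_2=2C/\beta-2a_1$.

From (18) we have
$$q_1\ge C[2-(1-C)^{-1/2}]\ge0.96\,C,\qquad a_1\ge y_1-y_2\ge0.44\,C,\qquad 0\le a_n\le(0.55\,C)^n.$$
Hence $b_1\ge3.5\,C$ and $0\le b_2\le1.48\,C$. The Cauchy–Schwarz inequality gives
$$\frac{\langle y,w\rangle^2}{\mathcal B(w)}\le\frac1\beta+\frac{b_2^2}{b_1}+\frac2C\sum_{n\ge2}a_n^2\le1.177+0.047+0.001=1.225 .$$
Since $\gamma/z_b\ge0.85/0.69>1.23$, Eq. (16) yields $F(z_b)\ge0$. *Thus the A-mode is stable for $C\le0.075$.*

Finally, we show that each $C\in\mathcal S\cap[0.075,0.078]$ has a left neighborhood in $\mathcal S$. Take $z,u,w$ from (15). The simple lowest eigenvalue $m(z,C)$ of $F$ is smooth nearby and vanishes at this point. If $\partial_zm\ne0$, then $m>0$ at a nearby $z$. By (17), a full neighborhood of $C$ then lies in $\mathcal S$.

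Otherwise $\langle w,L_+^{-1}w\rangle=0$, and so $\langle u,L_+u\rangle=\langle w,L_-w\rangle=0$. Since $\gamma u_0=\omega\langle y,w\rangle\ne0$, we may set $u_0=1$. With (14) and (18), these three vanishing forms give, respectively,
$$\|w'\|^2\le\frac{(2+4C)\gamma}{z}\le\frac1{4C}\le\frac{10}3,\qquad \|u'\|^2\le\frac1{2-3C}\le0.57,\qquad \|\nabla w\|^2\ge\frac{w_0^2}C .$$

At the central site, (12) reads $\beta w_0+2Cw_1=\omega$. Here $\omega>0.83$, while $2w_1^2\le10/3$ gives $2C|w_1|<0.21$. Thus $w_0>0.72$ and $\|\nabla w\|^2>6.6$. Using $\partial_Cq_0=0$ and (18), we obtain
$$\|w\|^2\partial_Cm=-\|\nabla u\|^2-\|\nabla w\|^2+\sum_{n\ne0}(\partial_Cq_n)(3u_n^2+w_n^2)<-6.6+1.14\,(1.71+3.34)<0 .$$
So $m>0$ at the same $z$ for slightly smaller couplings, and these lie in $\mathcal S$.

The closed set $\mathcal S$ can therefore have no gap, since the right endpoint of a gap would have no left neighborhood in $\mathcal S$. Hence $\mathcal S=(0,C_{\rm cr}]$. *This proves* (II).

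At $C=C_{\rm cr}$ the second alternative must hold, at some $z_c>z_b$. Then $\langle w,F(z)w\rangle=0$ for all $z$, whereas $F(z)w\ne0$ for $z\ne z_c$. Hence $m(z,C_{\rm cr})<0$ on both sides of $z_c$. For $C$ slightly below $C_{\rm cr}$ we have $m(z_c,C)>0$. So $m$ has a zero on each side of $z_c$, and both zeros tend to $z_c$ as $C\to C_{\rm cr}$. They are eigenvalues of $T$ outside the band, with exponentially localized eigenvectors. *This completes the proof of* (III).

In conclusion, both fundamental dark solitons of the infinite DNLS lattice are unstable at every coupling above a single threshold, and the on-site instability is always oscillatory. The stable windows found for finite chains in [1] therefore have no counterpart on the infinite lattice.

The instabilities are also nonlinear ones, in the $\ell^2$ norm. Indeed, for $\dot x=Ax+O(\|x\|^2)$ with $A$ bounded, spectrum in the right half-plane implies Lyapunov instability [11]. Since $L_+$ is the Hessian of the discrete $\phi^4$ energy, (4) further shows that the on-site $\phi^4$ kink is a nondegenerate saddle, and the inter-site kink a nondegenerate minimum, at every coupling.

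Our bounds on $C_{\rm cr}$ enclose the numerical value of [1] but do not determine it exactly. We have not proved the asymptotic growth rates of [4], and the generalized Ablowitz–Ladik lattice of [1] is not covered.

---

[1] M. Johansson and Yu. S. Kivshar, Phys. Rev. Lett. **82**, 85 (1999); arXiv:patt-sol/9811002.

[2] D. E. Pelinovsky and P. G. Kevrekidis, *Stability of discrete dark solitons in nonlinear Schrödinger lattices*, arXiv:0802.1653.

[3] F. T. Adriano *et al.*, *Exponential asymptotics of dark and bright solitons in the discrete nonlinear Schrödinger equation*, Physica D (2025).

[4] C. J. Lustri, P. G. Kevrekidis and D. E. Pelinovsky, *Exponential asymptotics for dark solitons of the discrete NLS model*, arXiv:2604.01979.

[5] R. Kusdiantara, F. T. Adriano and H. Susanto, *Multiprecision computation of bright and dark solitons in the discrete nonlinear Schrödinger equation*, arXiv:2609.27663.

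[6] M. Herrmann, *Heteroclinic standing waves in defocussing DNLS equations*, arXiv:1002.1591. Two ideas behind our Eq. (7) have precedents in other settings. On-site and off-site bright solitons are distinguished in Fourier space by the factor $e^{2\pi i\sigma}$ in M. Jenkinson and M. I. Weinstein, arXiv:1405.3892. Fourier positivity is used for the stability of continuum solitary waves in J. P. Albert, Comm. Partial Differential Equations **17**, 1 (1992).

[7] M. Chugunova and D. Pelinovsky, *Count of eigenvalues in the generalized eigenvalue problem*, arXiv:math/0602386.

[8] L. S. Pontryagin, Izv. Akad. Nauk SSSR Ser. Mat. **8**, 243 (1944).

[9] G. Perelman, Ann. Henri Poincaré **2**, 605 (2001); J. Krieger and W. Schlag, J. Amer. Math. Soc. **19**, 815 (2006).

[10] C. V. Coffman, Trans. Amer. Math. Soc. **110**, 22 (1964). Exponential convergence of the coefficients also covers the double characteristic root at the band edge.

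[11] Yu. L. Daleckii and M. G. Krein, *Stability of Solutions of Differential Equations in Banach Space* (AMS, Providence, 1974), Chap. VII.
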